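\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rq}{Remark}
\newtheorem{Ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}_\beta}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[It\^o's formula for nonsmooth functionals of measures]{It\^o's formula for flows of measures: nonsmooth functionals and the exact integrability condition}
\author{Claude}
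\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove It\^o's formula for the flow of marginal laws of a general c\`adl\`ag semimartingale, in $\PP(\R^d)$ for every $\beta\ge0$. The functional only has to be Lipschitz for a suitable dual seminorm and to have a subderivative or a superderivative at almost every point of the flow. For jump processes and weighted H\"older classes, we find an integrability condition on the characteristics which is both necessary and sufficient. It covers $\alpha$-stable equations with coefficients of linear growth for all $\alpha\in(0,2)$. A counterexample shows that integrability of the terms along the flow is not enough, even for a smooth functional. We also determine the exact strong and weak rates of propagation of chaos for interacting stable Ornstein--Uhlenbeck processes. These results strengthen those of Cavallazzi.
\end{abstract}

\maketitle
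\tableofcontents

\section{Introduction}

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\P)$ under the usual conditions. Given a Poisson random measure $\mathcal N$ with L\'evy measure $\nu$ and predictable coefficients $b,H,K$, consider the $\R^d$-valued process
\begin{equation}\label{process}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\!\int_{B_1}H(s,z)\,\widetilde{\mathcal N}(ds,dz)+\int_0^t\!\int_{B_1^c}K(s,z)\,\mathcal N(ds,dz),
\end{equation}
and let $\mu_t$ be the law of $X_t$. For a functional $u$ with linear derivative $\delta u$, It\^o's formula for the flow $(\mu_t)_t$ reads, with $f_s=\delta u(\mu_s)$,
\begin{align}\label{itoP}
u(\mu_t)-u(\mu_0)=\E\int_0^t\Big(&b_s\cdot\nabla f_s(X_{s-})+\int_{B_1}Rf_s(X_{s-},H(s,z))\,\nu(dz)\\
&+\int_{B_1^c}\big[f_s(X_{s-}+K(s,z))-f_s(X_{s-})\big]\,\nu(dz)\Big)ds,\notag
\end{align}
where $Rf(x,y):=f(x+y)-f(x)-y\cdot\nabla f(x)$.

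Formulas of this kind connect McKean--Vlasov dynamics with equations on the space of measures; see \cite{BLPR,CD} for Brownian noise. Guo, Pham and Wei \cite{GPW} and Talbi, Touzi and Zhang \cite{TTZ} treated square integrable semimartingales with summable jumps. Conditional laws are considered in \cite{GZ,TT}. Lower regularity in the space variable is studied in \cite{BTW,CavK}, through a weak Dirichlet decomposition and through ellipticity respectively.

The closest work is that of Cavallazzi \cite{Cav}, which allows heavy tails and jumps of infinite variation. Let $\gamma\in[0,1]$ and $0<\beta\le1+\gamma$. Theorem 1 of \cite{Cav} gives \eqref{itoP} under hypotheses on $X$ which imply
\begin{equation}\label{cavX}
\E\sup_{t\le T}|X_t|^\beta+\E\int_0^T\Big(|b_s|^{\beta\vee1}+\int_{B_1}|H|^{1+\gamma}d\nu+\int_{B_1^c}|K|^\beta d\nu\Big)ds<\infty
\end{equation}
(see Proposition 1 there). The functional must have a continuous linear derivative on $\PP$ such that, uniformly for $m$ in compact sets,
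\begin{itemize}
\item[\textbf{(C1)}] $\nabla\delta u(m)(x)$ exists and is jointly continuous;
\item[\textbf{(C2)}] if $\gamma>0$, then $\nabla\delta u(m)$ is globally $\gamma$-H\"older;
\item[\textbf{(C3)}] $\nabla\delta u(m)$ is bounded in $L^{\beta/(\beta-1)}(m)$ if $\beta>1$, and in supremum norm if $\beta\le1$.
\end{itemize}
These hypotheses exclude functionals defined by a supremum, such as distances, which are usually not differentiable. They also exclude basic processes. If $dX=b\,dt+\sigma\,dZ$ with $Z$ $\alpha$-stable, then \eqref{cavX} asks for a moment of $\sigma$ of order $1+\gamma>\alpha$, which fails for $dX_t=X_{t-}dZ_t$. When $\alpha\le1$, even a linear drift is ruled out.

Our first result, Theorem \ref{ito}, removes the continuity of the derivative, and also its existence away from the flow. We assume that $u$ is Lipschitz, on the segments joining points of the flow, for the seminorm dual to a compact family of test functions. Then $f_s$ can be any subderivative or superderivative of $u$ at $\mu_s$ in that family. The result holds for every $\beta\ge0$. The semimartingale may have a continuous martingale part, jumps of infinite variation and fixed times of discontinuity. Theorem 1 of \cite{Cav} follows from it by stopping (Corollary \ref{corcav}).

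Our second result, Theorem \ref{exact}, identifies the weakest hypothesis on a jump process. For each space in a scale of weighted H\"older spaces, the terms of the formula converge absolutely for all \emph{linear} functionals if and only if one explicit integral is finite. In that case the formula holds for the nonlinear and nonsmooth functionals as well. For stable noise and the weights suited to the moment of order $\beta$, the condition is
\[
\E\int_0^T\big(\jp{X_s}^{\beta-1}|b_s|+\jp{X_s}^{\beta-\alpha}|\sigma_s|^\alpha\big)ds<\infty,\qquad \jp x=(1+|x|^2)^{1/2}.
\]

One may hope for more, namely that \eqref{itoP} holds for a smooth $u$ whenever its own terms are integrable. This is false. In Proposition \ref{counter}, every hypothesis of \cite[Theorem 1]{Cav} except (C3) holds and the integrand in \eqref{itoP} vanishes identically, yet $u(\mu_t)=t$.

The proof of Theorem \ref{ito} does not discretize time or approximate $u$. We show that the flow is strongly differentiable almost everywhere in a Banach space, and we compare it with its chords. This last step adapts two classical ideas: the chain rule for convex functions \cite[Lemme 3.3]{Bre}, and the agreement of Gateaux and Hadamard derivatives for Lipschitz maps. The necessity in Theorem \ref{exact} comes from the uniform boundedness principle and a random series of Weierstrass type.

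Finally, we return to the system of $N$ interacting stable Ornstein--Uhlenbeck processes of \cite{Cav}, with $\alpha\in(1,2)$. The strong error is bounded there by a multiple of $\E W_1(\overline\mu^N_0,\mu_0)+(\ln N)^{1/\alpha}N^{1/\alpha-1}$. The same logarithm appears in the pathwise estimate of \cite[Theorem 2]{CavL}. The weak error is shown in \cite{Cav} to be $O(N^{1-\alpha})$ when $\mu_0\in\mathcal P_2$. Theorem \ref{poc} gives matching upper and lower bounds for every initial law. For $\mu_0\in\mathcal P_\alpha$ and a nonzero interaction, the rates are exactly $N^{1/\alpha-1}$ and $N^{1-\alpha}$ in every dimension. This part uses a direct coupling and is independent of the rest.

Section \ref{secIto} contains the statements and proofs of It\^o's formula. Section \ref{secCounter} gives the counterexamples and Section \ref{secOU} treats the particle system. Two auxiliary lemmas are proved in the appendices.

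\medskip\noindent\textbf{Notations}
\begin{itemize}
\item[-] We fix $\beta\in[0,\infty)$ and put $w(x)=\jp x^\beta$. We write $m(f)=\int f\,dm$.
\item[-] $\PP=\PP(\R^d)$ is the set of probability measures $m$ with $m(w)<\infty$. Convergence is tested against continuous functions that are $O(w)$. The Wasserstein distance of order one is $W_1$.
\item[-] $C^k(\R^d)$ carries the topology of locally uniform convergence of the derivatives up to order $k$.
\item[-] $B(x,r)$ is the open ball, and $B_r=B(0,r)$.
\item[-] $a\lesssim b$ means $a\le Cb$, with $C$ depending only on the fixed data. We write $a\asymp b$ if $a\lesssim b\lesssim a$.
\end{itemize}

\section{It\^o's formula for the flow of measures of a semimartingale}\label{secIto}

\subsection{Assumptions and It\^o's formula}

Let $X$ be a c\`adl\`ag semimartingale in $\R^d$, and let $\mu_t,\mu_{t-}$ be the laws of $X_t,X_{t-}$. By \cite[II.2.9]{JS}, its characteristics for the truncation $y\1_{|y|\le1}$ have the form $(a_s\,dV_s,\ c_s\,dV_s,\ F_s(dy)\,dV_s)$, with $V$ predictable and increasing. Put $k=1$ if $c=0$ and $k=2$ otherwise. For $f\in C^k(\R^d)$ let
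\begin{align*}
L_sf:={}&a_s\cdot\nabla f(X_{s-})+\tfrac12\,c_s:\nabla^2f(X_{s-})\\
&+\int\big[f(X_{s-}+y)-f(X_{s-})-\1_{|y|\le1}\,y\cdot\nabla f(X_{s-})\big]F_s(dy).
\end{align*}
The set $D:=\{s\in(0,T]:\P(\Delta V_s>0)>0\}$ is countable. ``Almost every $s$'' means outside a deterministic Borel set which is almost surely $dV$-null. For the process \eqref{process}, we have $V_t=t$, $c=0$ and $D=\emptyset$, and $L_sf_s$ is the integrand in \eqref{itoP}.

Our moment assumption is the following.
\begin{itemize}
\item[\textbf{(M)}] The variables $w(X_\tau)$, for stopping times $\tau\le T$, are uniformly integrable.
\end{itemize}
Under (M) the flow is c\`adl\`ag in $\PP$. The union $\MM$ of the segments $\{(1-r)m+rm':0\le r\le1\}$ with endpoints in $\{\mu_s,\mu_{s-}:s\le T\}$ is then compact.

\begin{Def}[Derivatives]
A Borel function $f=O(w)$ is a \emph{subderivative} of $u:\PP\to\R$ at $\mu$ if, for all $m\in\PP$,
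\[
\liminf_{\varepsilon\downarrow0}\frac{u(\mu+\varepsilon(m-\mu))-u(\mu)}{\varepsilon}\ge(m-\mu)(f).
\]
It is a \emph{superderivative} if $-f$ is a subderivative of $-u$.

As in \cite{Cav}, a \emph{continuous linear derivative} is a continuous function $\delta u$ on $\PP\times\R^d$, with $\delta u(m)=O(w)$ uniformly on compact sets, such that
\[
u(m')-u(m)=\int_0^1(m'-m)\big(\delta u((1-r)m+rm')\big)\,dr .
\]
In that case $\delta u(\mu)$ is both a subderivative and a superderivative at $\mu$, by dominated convergence.
\end{Def}

\begin{Def}[Admissible family]
A nonempty compact set $\TT\subset C^k(\R^d)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[\textbf{(A1)}] $\sup_{f\in\TT}|f|\le Cw$ for some $C$.
\item[\textbf{(A2)}] For all $r>0$, setting $\rho_r(y):=\sup\{|Rf(x,y)|:f\in\TT,\ |x|\le r\}$,
\[
\int_0^T\!\int_{|y|\le1}\rho_r(y)\,F_s(dy)\,dV_s<\infty\quad\text{a.s.}
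\]
\item[\textbf{(A3)}] $\E\int_0^T\Gamma_s\,dV_s<\infty$, where $\Gamma_s:=\sup_{f\in\TT}|L_sf|$.
\end{itemize}
We write $\|m-m'\|_\TT:=\sup_{f\in\TT}|(m-m')(f)|$.
\end{Def}

Lemma \ref{dynkin} shows that $\Gamma$ is well defined. Condition (A2) is local, and it always holds when $\TT$ is compact in $C^2(\R^d)$.

\begin{Thm}[It\^o's formula]\label{ito}
Assume \textbf{(M)} and let $\TT$ be admissible. Let $u:\PP\to\R$ and a Borel map $s\mapsto f_s\in\TT$ satisfy the following.
\begin{enumerate}
\item There is $C_u$ such that $|u(m)-u(m')|\le C_u\|m-m'\|_\TT$ for all $m,m'\in\MM$.
\item For almost every $s\notin D$, $f_s$ is a subderivative or a superderivative of $u$ at $\mu_s$.
\end{enumerate}
Then, for all $t\in[0,T]$,
\begin{equation}\label{itoG}
u(\mu_t)-u(\mu_0)=\E\int_{(0,t]\setminus D}L_sf_s\,dV_s+\sum_{s\in D,\ s\le t}\big[u(\mu_s)-u(\mu_{s-})\big],
\end{equation}
and both the integral and the sum converge absolutely.
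\end{Thm}

\begin{Rq}\label{smooth}
Suppose that $u$ has a continuous linear derivative whose space derivatives up to order $k$ are jointly continuous. Let $\KK$ be a compact set containing all segments with endpoints in $\MM$. Then $\TT=\{\delta u(m):m\in\KK\}$ is compact, and (A1), (1) and (2) hold with $f_s=\delta u(\mu_s)$. Only (A2) and (A3) remain to be checked. If the first two derivatives are continuous and bounded, as in \cite[Theorem 3.1]{GPW}, it suffices that
\[
\E\int_0^T\Big(|a_s|+|c_s|+\int|y|\wedge|y|^2\,F_s(dy)\Big)dV_s<\infty .
\]
In particular the jumps need not be summable.
\end{Rq}

We now look for the exact condition on $X$ when $c=0$. Fix $\gamma\in(0,1]$ and put $p=1+\gamma$. Fix also a $\frac12$-Lipschitz function $\ell$ with $0<\ell(x)\le\frac12\jp x$, which serves as a local length scale. Note that
\begin{equation}\label{slow}
\ell(x+y)\asymp\ell(x)\quad\text{and}\quad w(x+y)\asymp w(x)\qquad\text{for }|y|\le\ell(x).
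\end{equation}
Let $\BB$ be the Banach space of $f\in C^1(\R^d)$ with finite norm
\[
\|f\|_\BB:=\sup_x\frac1{w(x)}\Big(|f(x)|+\ell(x)|\nabla f(x)|+\ell(x)^p\sup_{0<|y|\le\ell(x)}\frac{|\nabla f(x+y)-\nabla f(x)|}{|y|^\gamma}\Big).
\]
Its closed balls are compact in $C^1(\R^d)$ by the Arzel\`a--Ascoli theorem. We write $\|\cdot\|_*$ for $\|\cdot\|_\TT$ when $\TT$ is the unit ball. This is a weighted version of Zolotarev's metric.

The jumps can be compensated in many ways. Call \emph{truncation} a predictable $\R^d$-valued function $h_s(y)$ with $\int|h_s(y)-y\1_{|y|\le1}|F_s(dy)<\infty$. The corresponding drift is $a^h_s:=a_s+\int(h_s(y)-y\1_{|y|\le1})F_s(dy)$. Splitting $L_sf$ accordingly and taking absolute values gives
\begin{align*}
I_h(f):=\E\int_0^T\Big(&|a^h_s\cdot\nabla f(X_{s-})|\\
&+\int\big|f(X_{s-}+y)-f(X_{s-})-h_s(y)\cdot\nabla f(X_{s-})\big|F_s(dy)\Big)dV_s .
\end{align*}
Let $a^\ell$ be the drift for $h^\ell_s(y)=y\1_{|y|\le\ell(X_{s-})}$, and set
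\[
\kappa(x,y):=\begin{cases}w(x)\,(|y|/\ell(x))^{p}&\text{if }|y|\le\ell(x),\\ w(x)+w(x+y)&\text{if }|y|>\ell(x).\end{cases}
\]

\begin{Thm}[Exact integrability condition]\label{exact}
Assume that $c=0$ and $\E w(X_0)<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle J:=\E\int_0^T\Big(\frac{w(X_{s-})}{\ell(X_{s-})}\,|a^\ell_s|+\int\kappa(X_{s-},y)\,F_s(dy)\Big)dV_s<\infty$.
\item[(ii)] There is a truncation $h$ such that $I_h(f)<\infty$ for every $f\in\BB$.
\end{enumerate}
If they hold, then $\E\sup_{t\le T}w(X_t)<\infty$ and every closed ball of $\BB$ is admissible. Hence \eqref{itoG} holds whenever $u$ is Lipschitz on $\MM$ for $\|\cdot\|_*$ and $(f_s)_s$ is a Borel family, bounded in $\BB$, which satisfies assumption (2) of Theorem \ref{ito}.
\end{Thm}

In particular, (i) gives It\^o's formula for every $u$ with a continuous linear derivative that is bounded in $\BB$ on compact sets. When $D=\emptyset$, condition (ii) only says that the terms of the formula converge absolutely for the functionals $u(m)=m(f)$, $f\in\BB$. In this sense (i) cannot be weakened.

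\begin{Rq}
If $\beta\le p$ and $\ell=\frac12\jp\cdot^{\beta/p}$, Taylor's formula shows that $\BB$ consists of the functions $f=O(w)$ with a globally $\gamma$-H\"older gradient. Condition (i) is then the exact one for the functionals satisfying (C1) and (C2), without (C3). The choice $\ell=\frac12\jp\cdot$ is suited to moments and to coefficients of linear growth. A small $\ell$ allows derivatives of fast growth.
\end{Rq}

\begin{Cor}[Stable noise]\label{corstable}
Let $Z$ be strictly $\alpha$-stable, $\alpha\in(0,2)$, with L\'evy measure $r^{-1-\alpha}dr\,\Sigma(d\theta)$ in polar coordinates, where the support of $\Sigma$ spans $\R^d$. Let $dX_t=b_t\,dt+\sigma_t\,dZ_t$, with $0\le\beta<\alpha<p$ and $\E w(X_0)<\infty$. Then (i) holds if and only if
\begin{equation}\label{stablecond}
\E\int_0^Tw(X_s)\Big(\frac{|b_s|}{\ell(X_s)}+\frac{|\sigma_s|^\alpha}{\ell(X_s)^\alpha}\Big)ds<\infty .
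\end{equation}
For $\ell=\frac12\jp\cdot$, this is the case as soon as $|b_s|+|\sigma_s|\le C\jp{X_{s-}}$.
\end{Cor}

\begin{Cor}[{Theorem 1 of \cite{Cav}}]\label{corcav}
Let $\gamma\in[0,1]$ and $0<\beta\le1+\gamma$. Suppose that the process \eqref{process} satisfies \eqref{cavX}, and that $u$ has a continuous linear derivative satisfying (C1)--(C3). Then \eqref{itoP} holds.
\end{Cor}

\begin{Ex}
Assume (i), fix $m_0\in\PP$ and let $u(m)=\|m-m_0\|_*$. This functional is $1$-Lipschitz. Any maximizer $f_s$ of $f\mapsto(\mu_s-m_0)(f)$ on the unit ball of $\BB$ is a subderivative at $\mu_s$. Thus \eqref{itoG} holds for every Borel choice of maximizers.
\end{Ex}

\subsection{Preliminary study of the flow}

We first treat linear functionals. Let $\varsigma_n:=\inf\{t:|X_t|>n\}\wedge T$. We need a local form of (M):
\begin{equation}\label{Mloc}
\E w(X_0)<\infty\quad\text{and}\quad\int_0^T\!\int_{|y|>1}w(X_{s-}+y)\,F_s(dy)\,dV_s<\infty\ \text{ a.s.}
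\end{equation}

\begin{Lem}\label{dynkin}
Assumption (M) implies \eqref{Mloc}. Suppose that \eqref{Mloc} holds and that a compact set $\TT\subset C^k(\R^d)$ satisfies (A1) and (A2).
\begin{enumerate}
\item[(a)] For $dV\,d\P$-almost every $(s,\omega)$, the map $f\mapsto L_sf$ is well defined and continuous on $\TT$.
\item[(b)] There are stopping times $\tau_n$, almost surely equal to $T$ for large $n$, such that $w_n^*:=\sup_{t\le\tau_n}w(X_t)$ is integrable and, for $f\in\TT$, the process
\[
M^f_t:=f(X_t)-f(X_0)-\int_0^tL_sf\,dV_s
\]
stopped at $\tau_n$ is a martingale.
\item[(c)] If (M) and (A3) hold, then $(\mu_t-\mu_s)(f)=\E\int_{(s,t]}L_rf\,dV_r$ for $f\in\TT$ and $s\le t$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $U_t=\sum_{s\le t}w(X_s)\1_{|\Delta X_s|>1}$. Under (M), the variable $\sup_{t\le\varsigma_n}w(X_t)\le\jp n^\beta+w(X_{\varsigma_n})$ is integrable. So $U$ is integrable once stopped at the minimum of $\varsigma_n$ and the first time it exceeds $n$. Its compensator is therefore almost surely finite, which is \eqref{Mloc}.

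Assertion (a) follows by dominated convergence, using (A2) for $|y|\le1$, and (A1) with \eqref{Mloc} for $|y|>1$.

For (b), put
\[
G^n_s=|a_s|+|c_s|+\int_{|y|\le1}\rho_{n+1}(y)\,F_s(dy)+\int_{|y|>1}w(X_{s-}+y)\,F_s(dy).
\]
The process $\int G^ndV$ is finite, increasing and predictable, hence locally integrable \cite[I.3.10]{JS}. Choose $\tau_n\le\varsigma_n$ with $\P(\tau_n<\varsigma_n)\le2^{-n}$ and $\E\int_0^{\tau_n}G^ndV<\infty$. Then $\tau_n=T$ eventually, and $w^*_n\le w(X_0)+\jp{n+1}^\beta+U_{\tau_n}$ is integrable.

Given $f\in\TT$, cut it off outside $B_j$ and mollify at scale $1/j$. This gives $f^j\in C_c^\infty$ with $|f^j|\le Cw$ and $f^j\to f$ in $C^k(\R^d)$. For large $j$, we have $|Rf^j(x,y)|\le\rho_{n+1}(y)$ when $|x|\le n$ and $|y|\le1$. On $(0,\tau_n]$ it follows that $|L_sf^j|\le C_nG^n_s$ and $L_sf^j\to L_sf$. Each $M^{f^j}$ is a local martingale \cite[II.2.42]{JS}. Stopped at $\tau_n$, these processes are dominated by one integrable variable, so their limit is a martingale.

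For (c), let $n\to\infty$ in $\E M^f_{t\wedge\tau_n}=0$, using (M), (A1) and (A3).
\end{proof}

Now assume (M) and let $\TT$ be admissible. Define a finite measure on $(0,T]$ and its distribution function by
\[
\lambda(S):=\E\int_S\Gamma_s\,dV_s,\qquad\Lambda(t):=\lambda((0,t]).
\]
The atoms of $\lambda$ lie in $D$. By Lemma \ref{dynkin},
\begin{equation}\label{lipflow}
\|\mu_t-\mu_s\|_\TT\le|\Lambda(t)-\Lambda(s)|.
\end{equation}

\begin{Prop}[Strong differentiability]\label{diff}
There is a bounded Borel map $v:(0,T]\to C(\TT)$ such that
\begin{equation}\label{vid}
\int_Sv_s(f_s)\,\lambda(ds)=\E\int_SL_sf_s\,dV_s
\end{equation}
for all Borel sets $S$ and all Borel maps $s\mapsto f_s\in\TT$. Moreover, for $\lambda$-almost every $s\notin D$, we have $\Lambda(t)\ne\Lambda(s)$ for all $t\neq s$, and
\begin{equation}\label{eta}
\eta_s(t):=\sup_{f\in\TT}\Big|\frac{(\mu_t-\mu_s)(f)}{\Lambda(t)-\Lambda(s)}-v_s(f)\Big|\longrightarrow0\quad\text{as }t\to s.
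\end{equation}
\end{Prop}

\begin{proof}
Since $\TT$ is a compact metric space, $C(\TT)$ is separable and its Borel $\sigma$-field is generated by the evaluations. By Lemma \ref{dynkin}(a), $(s,\omega)\mapsto L_s/\Gamma_s$ is thus a strongly measurable map into the unit ball of $C(\TT)$, with the convention $0/0=0$. Let $v$ be its Bochner conditional expectation given the variable $s$, under the finite measure $\Gamma_s\,dV_s\,d\P$. Then \eqref{vid} holds when $s\mapsto f_s$ takes finitely many values. Every Borel map into $\TT$ is a uniform limit of such maps, so \eqref{vid} follows by dominated convergence.

By Lemma \ref{dynkin}(c), $\mu_t-\mu_s=\int_{(s,t]}v\,d\lambda$ in $C(\TT)$. The function $q(x)=\inf\{t:\Lambda(t)\ge x\}$ carries Lebesgue measure on $(0,\Lambda(T)]$ to $\lambda$, and
\[
\int_{(s,t]}v\,d\lambda=\int_{\Lambda(s)}^{\Lambda(t)}v_{q(x)}\,dx .
\]
Almost every $x$ is a Lebesgue point of the Bochner integrable function $v_{q(\cdot)}$. If $s=q(x)$ is not an atom, then $x=\Lambda(s)$. Finally, $\Lambda$ takes only countably many values more than once. These three facts give the second assertion.
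\end{proof}

The necessity in Theorem \ref{exact} rests on the next lemma, proved in Appendix \ref{appRandom}.

\begin{Lem}\label{random}
On an auxiliary probability space with expectation $\mathbf E$, there is a random element $\Phi$ of $C^1(\R^d)$ with $\|\Phi\|_\BB\lesssim1$ such that, for all $x,y,e\in\R^d$,
\[
\mathbf E|e\cdot\nabla\Phi(x)|\gtrsim\frac{w(x)}{\ell(x)}|e|,\qquad
\mathbf E|\Phi(x+y)-\Phi(x)-e\cdot\nabla\Phi(x)|\gtrsim\kappa(x,y).
\]
\end{Lem}

\subsection{Proofs of Theorems \ref{ito} and \ref{exact} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{ito}]
\textbf{Step 1: Absolute continuity.} Put $g(t)=u(\mu_t)$. By assumption (1) and \eqref{lipflow}, $|g(t)-g(s)|\le C_u\lambda((s,t])$ for $s\le t$. Hence
\[
g(t)-g(0)=\int_{(0,t]}\dot g\,d\lambda
\]
for a Borel function with $|\dot g|\le C_u$. Since $\|\mu_{s-}-\mu_r\|_\TT\le\lambda((r,s))$ for $r<s$, we have $g(s-)=u(\mu_{s-})$. The part of the integral over $D$ is thus the sum in \eqref{itoG}, which converges absolutely. By \eqref{vid}, it remains to prove that $\dot g(s)=v_s(f_s)$ for $\lambda$-almost every $s\notin D$.

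\textbf{Step 2: Comparison with chords.} Fix $s\in(0,T)\setminus D$ at which assumption (2) and the conclusion of Proposition \ref{diff} hold, and such that
\[
\frac{g(r)-g(s)}{\Lambda(r)-\Lambda(s)}\longrightarrow\dot g(s)\quad\text{as }r\to s.
\]
By the differentiation argument above, $\lambda$-almost every $s\notin D$ qualifies. We treat the case where $f_s$ is a subderivative; for a superderivative the inequalities are reversed.

Fix $t\ne s$ and let $\Delta=\Lambda(t)-\Lambda(s)$. For $r$ strictly between $s$ and $t$, set
\[
\varepsilon=\frac{\Lambda(r)-\Lambda(s)}{\Delta}\in(0,1],\qquad m_\varepsilon=\mu_s+\varepsilon(\mu_t-\mu_s)\in\MM .
\]
By \eqref{eta}, $\|m_\varepsilon-\mu_r\|_\TT\le\varepsilon|\Delta|(\eta_s(t)+\eta_s(r))$. Assumption (1) then gives
\[
\Big|\frac{u(m_\varepsilon)-u(\mu_s)}\varepsilon-\Delta\,\frac{g(r)-g(s)}{\Lambda(r)-\Lambda(s)}\Big|\le C_u|\Delta|\big(\eta_s(t)+\eta_s(r)\big).
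\]
Let $r\to s$. Then $\varepsilon\to0$, because $s$ is not an atom. The definition of a subderivative, with $m=\mu_t$, yields
\[
(\mu_t-\mu_s)(f_s)\le\Delta\,\dot g(s)+C_u|\Delta|\,\eta_s(t).
\]
Divide by $|\Delta|$. Letting $t\downarrow s$ gives $v_s(f_s)\le\dot g(s)$, and letting $t\uparrow s$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
\textbf{Step 1: (i) implies (ii) and (A1)--(A3).} For $f\in\BB$, we have $|\nabla f|\le\|f\|_\BB\,w/\ell$ and, by Taylor's formula,
\begin{equation}\label{taylor}
\big|f(x+y)-f(x)-\1_{|y|\le\ell(x)}\,y\cdot\nabla f(x)\big|\le\|f\|_\BB\,\kappa(x,y).
\end{equation}
Thus $I_{h^\ell}(f)\le J\|f\|_\BB$, which gives (ii). The same bounds give (A3) for every ball, and (A1) is clear. For a ball we also have $\rho_r(y)\le C_r|y|^p$ when $|y|\le1$. Moreover,
\[
|y|^p\1_{|y|\le1}+w(x+y)\1_{|y|>1}\le C_r\,\kappa(x,y)\qquad\text{for }|x|\le r.
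\]
The paths of $X$ are bounded. So (A2) and \eqref{Mloc} follow from the almost sure finiteness of the time integral in $J$.

\textbf{Step 2: (i) implies the moment bound.} Since $\ell\le\frac12\jp\cdot$, we have $w\in\BB$ and
\[
\big|\sqrt{w(x+y)}-\sqrt{w(x)}\big|^2\lesssim\kappa(x,y).
\]
Hence $Q:=\sum_{s\le T}|\sqrt{w(X_s)}-\sqrt{w(X_{s-})}|^2$ satisfies $\E Q\lesssim J$. Apply Lemma \ref{dynkin}(b) to a ball containing $w$. As $w$ is smooth and $c=0$, the local martingale $M^w$ has no continuous part. Therefore
\[
[M^w]_{\tau_n}^{1/2}\le2(w_n^*Q)^{1/2}+\int_0^T|L_sw|\,dV_s .
\]
The inequalities of Davis and Cauchy--Schwarz give
\[
\E w^*_n\le\E w(X_0)+CJ+C(J\,\E w_n^*)^{1/2}.
\]
Since $\E w_n^*$ is finite, it is bounded in $n$. Fatou's lemma gives $\E\sup_tw(X_t)<\infty$. So (M) holds and Theorem \ref{ito} applies.

\textbf{Step 3: (ii) implies (i).} By (ii), $I_h$ is a finite seminorm on the Banach space $\BB$. It is lower semicontinuous by Fatou's lemma, hence bounded by Baire's theorem. Thus $\mathbf EI_h(\Phi)<\infty$. Tonelli's theorem and Lemma \ref{random} yield
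\[
\E\int_0^T\Big(\frac{w(X_{s-})}{\ell(X_{s-})}|a^h_s|+\int\kappa(X_{s-},y)F_s(dy)\Big)dV_s<\infty .
\]
It remains to replace $a^h$ by $a^\ell$. With $x=X_{s-}$, Lemma \ref{random} and \eqref{taylor} give
\begin{align*}
\frac{w(x)}{\ell(x)}|h_s(y)-h^\ell_s(y)|&\lesssim\mathbf E\big|(h_s(y)-h_s^\ell(y))\cdot\nabla\Phi(x)\big|\\
&\lesssim\mathbf E\big|\Phi(x+y)-\Phi(x)-h_s(y)\cdot\nabla\Phi(x)\big|+\kappa(x,y).
\end{align*}
The right-hand side is integrable for $F_s(dy)\,dV_s\,d\P$. Since $a^h_s-a^\ell_s=\int(h_s-h^\ell_s)\,dF_s$, we obtain $J<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corstable}]
With $q=|y|/\ell(x)$, we have
\[
w(x)(q^p\wedge1)\le\kappa(x,y)\lesssim w(x)(q^p\wedge q^\beta).
\]
Take $y=r\sigma_s\theta$ and integrate in $r$, using $\beta<\alpha<p$. With $w$ and $\ell$ evaluated at $X_{s-}$, this gives
\[
\int\kappa(X_{s-},y)F_s(dy)\asymp w\,\ell^{-\alpha}\int|\sigma_s\theta|^\alpha\,\Sigma(d\theta)\asymp w\,\ell^{-\alpha}|\sigma_s|^\alpha .
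\]
If $\alpha\ne1$, strict stability gives
\[
a^\ell_s-b_s=\frac{\ell^{1-\alpha}}{1-\alpha}\int|\sigma_s\theta|^{\alpha-1}\sigma_s\theta\,\Sigma(d\theta).
\]
If $\alpha=1$, then $\int\theta\,d\Sigma=0$. Writing $a_0$ for the drift of $Z$, we get
\[
a^\ell_s-b_s=\sigma_sa_0+\int\sigma_s\theta\,\ln\frac{|\sigma_s|}{|\sigma_s\theta|}\,\Sigma(d\theta).
\]
In both cases $|a^\ell_s-b_s|\lesssim\ell^{1-\alpha}|\sigma_s|^\alpha$, and the equivalence follows.

In the case of linear growth, the integrand of $J$ is $O(w(X_{s-}))$, so its time integral is almost surely finite. By Step 1 above, Lemma \ref{dynkin}(b) applies to $w$ and gives
\[
\E w(X_{t\wedge\tau_n})\le\E w(X_0)+C\int_0^t\E w(X_{s\wedge\tau_n})\,ds.
\]
The lemmas of Gronwall and Fatou show that $\sup_t\E w(X_t)<\infty$, which implies \eqref{stablecond}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcav}]
Let $\KK$ be the set of $m$ such that $m(|x|>r)\le\P(\sup_t|X_t|>r)$ for all $r\geq 0$. It is convex and compact in $\PP$, and it contains the laws $\mu^n_t$ of $X^n_t:=X_{t\wedge\varsigma_n}$. Take $\TT=\{\delta u(m):m\in\KK\}$. For $f\in\TT$ we have $|Rf(x,y)|\le C|y|^{1+\gamma}$, by (C2) if $\gamma>0$ and by (C3) if $\gamma=0$. Together with $\nu(B_1^c)<\infty$, this gives (A2). The jump terms in \eqref{itoP} are bounded, uniformly on $\TT$, by the integrable process
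\[
C\int_{B_1}|H|^{1+\gamma}d\nu+C\int_{B_1^c}\Big(\sup_tw(X_t)+|K|^\beta\Big)d\nu .
\]
Up to time $\varsigma_n$, the drift term is bounded by $C_n|b_s|$. By Theorem \ref{ito} and Remark \ref{smooth}, formula \eqref{itoP} holds for $X^n$.

We remove the stopping as in \cite{Cav}. Almost surely $\varsigma_n=T$ for large $n$, so $\mu^n_s\to\mu_s$ in $\PP$. The jump terms converge by dominated convergence, and so does the drift term if $\beta\le1$. If $\beta>1$, the sequence $\nabla\delta u(\mu^n_s)(X^n_s)\1_{s\le\varsigma_n}$ converges almost everywhere and is bounded in $L^{\beta/(\beta-1)}(ds\otimes\P)$. It therefore converges weakly, and we test it against $b\in L^\beta(ds\otimes\P)$.
\end{proof}

\section{Two counterexamples}\label{secCounter}

We do not claim that assumption (1) of Theorem \ref{ito} is necessary for each individual functional. However, some control of $u$ away from the flow is unavoidable.

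\begin{Prop}\label{counter}
Let $d=1$, $T=1$ and $\beta\in(0,2)$. There are $X_0\in L^\beta$, $b\in L^{\beta\vee1}$ and a functional $u$ with a continuous linear derivative, satisfying (C1) and (C2) with $\gamma=1$, such that for $X_t=X_0+tb$ and all $t\in[0,1]$,
\[
\nabla\delta u(\mu_t)(X_t)=0\ \text{ a.s.},\qquad u(\mu_t)=t .
\]
\end{Prop}

\begin{proof}
For $j\ge1$, put
\[
z_j=10^j,\qquad b_j=z_j^{\beta\wedge1},\qquad\pi_j=\frac{c_0}{j^2z_j^\beta},\qquad\varepsilon_j=\frac1{j^2(j+1)^2},
\]
where $c_0$ is chosen so that $\sum_j\pi_j=1$. Let $(X_0,b)$ be $\mathcal F_0$-measurable and equal to $(z_j,b_j)$ with probability $\pi_j$. Then $\E|X_0|^\beta=\E|b|^{\beta\vee1}=c_0\sum_jj^{-2}<\infty$.

Take $\chi\in C_c^\infty((-\frac12,\frac32))$ equal to $1$ near $[0,1]$. Put $t_j(x)=(x-z_j)/b_j$ and $\chi_j=\chi\circ t_j$. The $\chi_j$ are supported in the disjoint intervals $(z_j/2,5z_j/2)$. Define
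\begin{align*}
G(x,x')&=\sum_{j\ge1}\frac{\varepsilon_j}{\pi_j\pi_{j+1}}\,\chi_j(x)\chi_{j+1}(x')\sin\frac{t_{j+1}(x')-t_j(x)}{\varepsilon_j},\\
u(m)&=\frac1{\pi_1}\,m(t_1\chi_1)+\iint G\,dm\,dm .
\end{align*}
The $j$th coefficient of $G$ equals $c_0^{-2}z_j^\beta z_{j+1}^\beta$, so $|G(x,x')|\lesssim w(x)w(x')$. Hence $u$ has the linear derivative
\[
\delta u(m)(x)=\frac{t_1(x)\chi_1(x)}{\pi_1}+\int\big[G(x,x')+G(x',x)\big]m(dx').
\]
For $x$ in a bounded set only finitely many terms contribute. So $\delta u$ and all its space derivatives are jointly continuous.

Differentiating the $j$th term twice costs a factor $O((b_j\varepsilon_j)^{-2})$. The sequence $z_j^\beta(b_j\varepsilon_j)^{-2}$ is bounded, because $\beta<2(\beta\wedge1)$. Thus $|\partial_x^2G|\lesssim w(x')$ and $|\partial_{x'}^2G|\lesssim w(x)$. It follows that $|\partial_x^2\delta u(m)|\lesssim m(w)$, which is (C2).

Finally, $\mu_t=\sum_j\pi_j\delta_{z_j+tb_j}$ and $t_j(z_j+tb_j)=t$. The argument of every sine that contributes is zero, so $u(\mu_t)=t$. At the point $z_j+tb_j$, the linear part, the $j$th term of $G$ and its $(j-1)$th term give
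\[
\pi_jb_j\,\partial_x\delta u(\mu_t)(z_j+tb_j)=\1_{j=1}-1+\1_{j\ge2}=0.\qedhere
\]
\end{proof}

\begin{Ex}[Compactness of $\TT$ is needed]
Let $d=\beta=1$ and $X_t=t$. Let $u(m)$ be the expected median of three independent variables with law $m$. Then $|u(m)-u(m')|\le3W_1(m,m')$. Since $u((1-\varepsilon)\delta_t+\varepsilon m)=t+O(\varepsilon^2)$, the zero function is both a subderivative and a superderivative at each $\mu_t$. Yet $u(\mu_t)=t$. Here $W_1$ is the distance dual to $\TT=\{f\in C^1:f(0)=0,\ |f'|\le1\}$, which satisfies (A1)--(A3) but is not compact.
\end{Ex}

\section{Exact rates of propagation of chaos for interacting stable Ornstein--Uhlenbeck processes}\label{secOU}

Let $Z$ be a centered $\alpha$-stable process with $\alpha\in(1,2)$ and spectral measure $\Sigma$. Let $\beta\in[1,\alpha)$ and $\mu_0\in\PP$, and let $A,A',B$ be $d\times d$ matrices. Following \cite{Cav}, consider
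\begin{align*}
dX_t&=(AX_t+A'\,\E X_t)\,dt+B\,dZ_t,\\
dX^{i,N}_t&=\Big(AX^{i,N}_t+\frac1N\sum_{j=1}^NA'X^{j,N}_t\Big)dt+B\,dZ^i_t,\qquad X_0^{i,N}=X^i_0 .
\end{align*}
Here $X_0\sim\mu_0$ is independent of $Z$, and the pairs $(X^i_0,Z^i)$ are independent copies of $(X_0,Z)$. Let $\overline\mu^N_t$ be the empirical measure of the particles.

Let $\mathscr C$ be the class of $u:\PP\to\R$ with a continuous linear derivative such that
\begin{equation}\label{classC}
|\delta u(m)(x)-\delta u(m')(x')|\le W_1(m,m')+|x-x'| .
\end{equation}
By Kantorovich--Rubinstein duality, its elements are $1$-Lipschitz for $W_1$. It contains the class of \cite{Cav}, where the first two linear derivatives are $1$-Lipschitz in space. Define
\[
e^{\rm s}_N=\sup_{u\in\mathscr C}\E\big|u(\overline\mu^N_T)-u(\mu_T)\big|,\qquad
e^{\rm w}_N=\sup_{u\in\mathscr C}\big|\E u(\overline\mu^N_T)-u(\mu_T)\big|,
\]
\[
S_N=\frac1N\sum_{j=1}^N(X^j_0-\E X_0),\qquad Q_t=e^{t(A+A')}-e^{tA},\qquad\psi(x)=\jp x-1\asymp|x|\wedge|x|^2 .
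\]
In \cite{Cav}, $B$ is invertible and the support of $\Sigma$ spans $\R^d$. We use the weaker Kalman condition:
\begin{itemize}
\item[\textbf{(K)}] The vectors $A^nB\theta$, for $n\ge0$ and $\theta\in\operatorname{supp}\Sigma$, span $\R^d$.
\end{itemize}

\begin{Thm}\label{poc}
\leavevmode
\begin{enumerate}
\item If $BZ$ is not identically zero, then $e^{\rm s}_N\asymp N^{1/\alpha-1}+\E|S_N|$.
\item If (K) holds and $A'\ne0$, then $e^{\rm w}_N\asymp N^{1-\alpha}+\E\psi(Q_TS_N)$ for large $N$.
\item If $A'=0$, then $e^{\rm w}_N\lesssim1/N$.
\end{enumerate}
The lower bounds are attained by linear functionals.
\end{Thm}

\begin{Rq}
We always have $\E|S_N|\le\E W_1(\overline\mu^N_0,\mu_0)$. If $\mu_0\in\mathcal P_\alpha$, the von Bahr--Esseen inequality gives $\E|S_N|^\alpha\lesssim N^{1-\alpha}$. Since $\psi(x)\le|x|^\alpha$, the rates in (1) and (2) are then exactly $N^{1/\alpha-1}$ and $N^{1-\alpha}$.
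\end{Rq}

We need one regularity property, proved in Appendix \ref{appDensity}.

\begin{Lem}\label{density}
Under (K), $\mu_T$ has a smooth density $q$ with $\nabla q\in L^1(\R^d)$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{poc}]
\textbf{Step 1: Reduction to a random translation.} Let $X^j$ solve the limit equation with data $(X^j_0,Z^j)$, and put $Y_j=X^j_T$. The difference $X^{j,N}-X^j$ starts from $0$ and solves a linear ordinary differential equation that does not depend on $j$. It is therefore equal to its average over $j$. Solving the linear equations for the averages gives
\[
X^{j,N}_T=Y_j+\Theta_N,\qquad\Theta_N=\frac1N\sum_{i=1}^N\zeta_i,\qquad\zeta_i=Q_T(X^i_0-\E X_0)+\int_0^TQ_{T-s}B\,dZ^i_s .
\]
The pairs $(Y_j,\zeta_j)$ are i.i.d.\ and integrable, and $\E\zeta_j=0$. Write $m^h$ for the translate of $m$ by $h$, and put $\Psi(h)=u(\mu_T^h)$. We claim that, uniformly in $u\in\mathscr C$,
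\begin{equation}\label{swap}
|\E u(\overline\mu^N_T)-\E\Psi(\Theta_N)|\lesssim1/N .
\end{equation}
We adapt the exchange argument used for i.i.d.\ samples in \cite{CST}. Let $(Y_0,\zeta_0)$ be a further independent copy, and let $m_r=(1-r)\mu_T^{\Theta_N}+r\overline\mu^N_T$. By exchangeability, the difference in \eqref{swap} equals
\[
\int_0^1\E\big[\delta u(m_r)(Y_1+\Theta_N)-\delta u(m_r)(Y_0+\Theta_N)\big]dr .
\]
Exchange the indices $0$ and $1$ in the first term. This moves $\Theta_N$ by $|\zeta_0-\zeta_1|/N$. It moves $m_r$ by at most $(|Y_0-Y_1|+|\zeta_0-\zeta_1|)/N$ in $W_1$. So \eqref{swap} follows from \eqref{classC}. If $A'=0$, then $\Theta_N=0$, which proves (3).

\textbf{Step 2: The strong error.} The variable $U=u(\overline\mu^N_T)$ is a function of the independent centered vectors $\xi_j=(Y_j-\E Y_j,\zeta_j)$, and it is $(2/N)$-Lipschitz in each. The increments of its Doob martingale are thus bounded by $2(|\xi_j|+\E|\xi_j|)/N$. Davis's inequality and the lower Marcinkiewicz--Zygmund inequality give
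\[
\E|U-\E U|\lesssim\frac1N\,\E\Big(\sum_j|\xi_j|^2\Big)^{1/2}+N^{-1/2}\lesssim\E\Big|\frac1N\sum_j\xi_j\Big|+N^{-1/2}.
\]
The average of the $\xi_j$ is a linear function of $S_N$ plus the integral of a bounded deterministic function against $\frac1N\sum_jZ^j$. This last process has the law of $N^{1/\alpha-1}Z$. Hence
\[
\E\Big|\frac1N\sum_j\xi_j\Big|\lesssim\E|S_N|+N^{1/\alpha-1}.
\]
By \eqref{swap}, $|\E U-u(\mu_T)|\le\E|\Theta_N|+C/N$. Since $N^{-1/2}\le N^{1/\alpha-1}$, the upper bound in (1) follows.

For the lower bound, take for $u$ the coordinates of the mean. This gives
\[
d\,e^{\rm s}_N\ge\E\Big|e^{T(A+A')}S_N+N^{1/\alpha-1}\int_0^Te^{(T-s)(A+A')}B\,dZ_s\Big| ,
\]
where the two summands are independent and centered. By Jensen's inequality, the right-hand side dominates the $L^1$ norm of each. The exponential is invertible and the stochastic integral is nonzero, so (1) is proved.

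\textbf{Step 3: The weak error.} Put $f=\delta u(\mu_T)$ and $e=\int q\,\nabla f\,dx$, so that $|e|\le1$. By Lemma \ref{density}, $\|q(\cdot-h)-q\|_{L^1}\lesssim|h|$. By \eqref{classC}, $|\delta u(m)-f|\le|h|$ for $m$ on the segment from $\mu_T$ to $\mu_T^h$. Therefore
\begin{align*}
\Psi(h)-\Psi(0)&=(\mu^h_T-\mu_T)(f)+O(|h|^2)\\
&=\int_0^1\!\int h\cdot\nabla f(x)\,q(x-rh)\,dx\,dr+O(|h|^2)=h\cdot e+O(|h|^2).
\end{align*}
As $\Psi$ is $1$-Lipschitz, we get $|\Psi(h)-\Psi(0)-h\cdot e|\lesssim\psi(h)$, uniformly in $u$.

Conversely, take $u(m)=m(\psi)$, which belongs to $\mathscr C$. Then $\Psi(h)=\E\psi(Y_1+h)$ has a continuous positive definite Hessian. So $\Psi(h)-\Psi(0)-h\cdot\nabla\Psi(0)$ is at least a multiple of $|h|^2$ on the unit ball. By convexity it is at least a multiple of $|h|$ outside. Since $\E\Theta_N=0$, these bounds and \eqref{swap} give
\begin{equation}\label{weak}
C^{-1}\E\psi(\Theta_N)-C/N\le e^{\rm w}_N\le C\,\E\psi(\Theta_N)+C/N .
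\end{equation}
Now $\Theta_N$ has the law of $Q_TS_N+N^{1/\alpha-1}\Xi$, where $\Xi=\int_0^TQ_{T-s}B\,dZ_s$ is independent of $S_N$. Jensen's inequality and the bound $\psi(x+y)\lesssim\psi(x)+\psi(y)$ yield
\[
\E\psi(\Theta_N)\asymp\E\psi(Q_TS_N)+\E\psi(N^{1/\alpha-1}\Xi).
\]
If $\Xi$ were zero, we would have $e^{s(A+A')}B\theta=e^{sA}B\theta$ for all $s\le T$ and $\theta\in\operatorname{supp}\Sigma$. Differentiating gives $A'e^{sA}B\theta=0$, hence $A'=0$ by (K). So $\Xi$ is a nonzero centered $\alpha$-stable vector, and $\P(|\Xi|>r)\asymp r^{-\alpha}$ for $r\ge1$. It follows that $\E\psi(\varepsilon\Xi)\asymp\varepsilon^\alpha$ for $\varepsilon\le1$. Take $\varepsilon=N^{1/\alpha-1}$. Since $1/N=o(N^{1-\alpha})$, assertion (2) follows from \eqref{weak}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{random}}\label{appRandom}

\textbf{Construction.} Choose a maximal family of disjoint balls $B(x_j,\ell_j/100)$, where $\ell_j=\ell(x_j)$. By maximality and the Lipschitz bound on $\ell$, every $x$ satisfies $|x-x_j|\le\ell_j/40$ for some $j$. If $B(x_j,\ell_j/10)$ meets the closed ball $\overline B(x,\ell(x))$, then $\ell_j\asymp\ell(x)$ and $w(x_j)\asymp w(x)$ by \eqref{slow}. A comparison of volumes shows that the number of such $j$ is bounded in terms of $d$.

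Take $\chi\in C_c^\infty(B_{1/10})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/20}$. Let $\xi$ be uniform on $B_1$ and let $\vartheta_{j,n}$ be uniform on $[0,2\pi]$, all independent. Put $\Phi=\sum_{j,n}\Phi_{j,n}$, where
\[
\Phi_{j,n}(x)=w(x_j)\,2^{-np}\,\chi\Big(\frac{x-x_j}{\ell_j}\Big)\cos\Big(2^n\xi\cdot\frac{x-x_j}{\ell_j}+\vartheta_{j,n}\Big).
\]
The index $n$ runs over all integers $n\ge0$ if $\gamma<1$, and $n=0$ if $\gamma=1$. For $\gamma<1$ we have $\sum_n2^{-n\gamma}(1\wedge2^nr)\lesssim r^\gamma$. Together with the bounded overlap, this gives $\|\Phi\|_\BB\lesssim1$.

\textbf{Lower bounds.} Given $\xi$, the terms $\Phi_{j,n}$ are independent and centered. By Jensen's inequality, $\mathbf E|\mathcal E(\Phi)|\ge\mathbf E|\mathcal E(\Phi_{j,n})|$ for every continuous linear form $\mathcal E$ on $C^1(\R^d)$ and all $j,n$. We also use the identity $\mathbf E|\operatorname{Re}(\zeta e^{i\vartheta})|=\frac2\pi|\zeta|$ for $\zeta\in\mathbb C$ and a uniform phase $\vartheta$.

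Fix $x$ and choose $j$ with $|x-x_j|\le\ell_j/40$. The corresponding cutoff equals $1$ near $x$, so
\[
\mathbf E|e\cdot\nabla\Phi_{j,0}(x)|=\frac2\pi\frac{w(x_j)}{\ell_j}\,\mathbf E|\xi\cdot e| .
\]
This proves the first bound.

Next let $\mathcal E(f)=f(x+y)-f(x)-e\cdot\nabla f(x)$ with $y\ne0$, and put $y'=y/\ell_j$. For some $\chi_0\in[0,1]$,
\[
\mathbf E|\mathcal E(\Phi_{j,n})|=\frac2\pi\,w(x_j)\,2^{-np}\,\mathbf E\Big|\chi_0e^{i2^n\xi\cdot y'}-1-i2^n\frac{\xi\cdot e}{\ell_j}\Big| .
\]
The real part of the last expression does not depend on $e$. Its absolute value is at least $\frac12(1-\cos(2^n\xi\cdot y'))$. Hence
\[
\mathbf E|\mathcal E(\Phi)|\gtrsim w(x)\,2^{-np}\,(1\wedge4^n|y'|^2).
\]
Take $n=0$ if $\gamma=1$ or $|y'|\ge1$. Otherwise take $n$ with $2^n|y'|\in[\frac12,1]$. In all cases,
\[
\mathbf E|\mathcal E(\Phi)|\gtrsim w(x)\big(1\wedge(|y|/\ell(x))^p\big).
\]
It remains to obtain the term $w(x+y)$ when $|y|>\ell(x)$. Choose $j'$ with $|x+y-x_{j'}|\le\ell_{j'}/40$. Then $|x-x_{j'}|>\ell_{j'}/10$, since otherwise $|y|\le\ell_{j'}/8<\ell(x)$. Thus $\mathcal E(\Phi_{j',0})=\Phi_{j',0}(x+y)$, and
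\[
\mathbf E|\mathcal E(\Phi)|\ge\tfrac2\pi\,w(x_{j'})\gtrsim w(x+y).
\]
This completes the proof.\qed

\section{Proof of Lemma \ref{density}}\label{appDensity}

We separate the small jumps, as in \cite[Appendix A]{Cav}. The vector $\int_0^Te^{(T-s)A}B\,dZ_s$ is infinitely divisible. Its L\'evy measure $\overline\nu$ is the image of $ds\otimes\nu$ under $(s,z)\mapsto e^{sA}Bz$, restricted to $\R^d\setminus\{0\}$, where $\nu$ is the L\'evy measure of $Z$. It is homogeneous of degree $-\alpha$, and its support spans $\R^d$ by (K). Put
\[
\phi(\xi)=\int_{|y|\le1}\big(e^{i\xi\cdot y}-1-i\xi\cdot y\big)\overline\nu(dy).
\]
For $|\xi|\ge1$, homogeneity and compactness of the sphere give
\[
-\operatorname{Re}\phi(\xi)\gtrsim\int_{|y|\le1/|\xi|}(\xi\cdot y)^2\,\overline\nu(dy)\gtrsim|\xi|^\alpha .
\]
The derivatives of $\phi$ of positive order grow at most linearly. So $e^\phi$ is a Schwartz function, and it is the characteristic function of a Schwartz density $q_0$. The law $\mu_T$ is the convolution of $q_0$ with a probability measure. It therefore has a smooth density $q$ with $\|\nabla q\|_{L^1}\le\|\nabla q_0\|_{L^1}<\infty$.\qed

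\begin{thebibliography}{BLPR17}

\bibitem[BTW23]{BTW} B. Bouchard, X. Tan and J. Wang, \emph{A $C^1$-It\^o's formula for flows of semimartingale distributions}, arXiv:2307.07165.

\bibitem[Bre73]{Bre} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[BLPR17]{BLPR} R. Buckdahn, J. Li, S. Peng and C. Rainer, \emph{Mean-field stochastic differential equations and associated PDEs}, Ann. Probab. 45 (2017), 824--878.

\bibitem[CD18]{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I}, Springer, 2018.

\bibitem[Cav21]{CavK} T. Cavallazzi, \emph{It\^o-Krylov's formula for a flow of measures}, arXiv:2110.05251.

\bibitem[Cav22]{Cav} T. Cavallazzi, \emph{It\^o's formula for the flow of measures of Poisson stochastic integrals and applications}, arXiv:2211.16131.

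\bibitem[Cav23]{CavL} T. Cavallazzi, \emph{Well-posedness and propagation of chaos for L\'evy-driven McKean-Vlasov SDEs under Lipschitz assumptions}, arXiv:2301.08594, version of January 2025.

\bibitem[CST22]{CST} J.-F. Chassagneux, L. Szpruch and A. Tse, \emph{Weak quantitative propagation of chaos via differential calculus on the space of measures}, Ann. Appl. Probab. 32 (2022).

\bibitem[GPW20]{GPW} X. Guo, H. Pham and X. Wei, \emph{It\^o's formula for flows of measures on semimartingales}, arXiv:2010.05288, version of September 2022.

\bibitem[GZ24]{GZ} X. Guo and J. Zhang, \emph{It\^o's formula for flows of conditional measures on semimartingales}, arXiv:2404.11167.

\bibitem[JS03]{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem[TT25]{TT} M. Talbi and N. Touzi, \emph{It\^o-Wentzell formulas for semimartingale conditional laws with applications to mean-field control}, arXiv:2510.00242.

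\bibitem[TTZ23]{TTZ} M. Talbi, N. Touzi and J. Zhang, \emph{Dynamic programming equation for the mean field optimal stopping problem}, SIAM J. Control Optim. 61 (2023).

\end{thebibliography}

\end{document}
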